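\documentclass[aps,pra,preprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact limits of the spontaneous emission enhancement in subwavelength quasi-two-dimensional resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest spontaneous emission power that can be extracted from a pumped two-dimensional (2D) emitter in a subwavelength cavity. We use the linear Heisenberg-Langevin equations at given populations, with an arbitrary ratio of the coupling to the relaxation rates, and optimize over all passive outcoupling structures with any number of resonances. For a homogeneously broadened transition the optimum is obtained analytically, including dephasing, Ohmic loss, and reabsorption or subthreshold gain. The optimal spectrum occupies a finite band, and the power exceeds that of every single-mode cavity. For a noninverted medium with an arbitrary line shape we prove that the photon flux per active mode is at most $0.7246\ldots\times\bar n G$, where $G$ is the collective Rabi frequency and $\bar n$ is the effective occupation number of the transitions. This limit also holds when frequencies and losses are modulated in time. Neither limit can be lowered: we construct static systems that approach each of them arbitrarily closely.
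\end{abstract}

\maketitle

\section{Introduction}

A quantum well (QW) placed between two closely spaced metal plates can emit much faster than in free space, owing to the Purcell effect \cite{purcell}. This is of particular interest in the infrared, where patch-antenna cavities have recently raised the collected intersubband electroluminescence by two orders of magnitude \cite{mastrangelo}. The useful output of such a device depends on dephasing, reabsorption and Ohmic loss as well as on the mode volume. Tokman et al.\ \cite{tokman} included these effects in a Heisenberg-Langevin theory of a nonequilibrium electron ensemble. Their main result is a formula for the power outcoupled from a single-mode cavity, in which the response of the electrons is evaluated at the mode frequency. Single-mode electroluminescence at strong coupling was treated in \cite{ciuti}, and the optimal cavity decay rate for a single emitter in \cite{khurgin}. These calculations describe one resonance with a constant decay rate. They do not tell us how much more power could be extracted with coupled cavities, multiresonant antennas, or temporal modulation.

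Limits that hold for whole classes of structures follow from passivity and causality. They are known for the local density of states and radiative heat transfer \cite{shim,zhang}, for multiresonant absorbers \cite{collin}, and for small particles \cite{corsaro}. The last of these rests on the broadband matching theory of Bode, Fano and Youla \cite{fano,youla}, whose integral constraints have also been used to optimize detector sensitivity \cite{chaudhuri} and communication rates \cite{deshpande}. There are related bounds on heat and particle currents \cite{taylor,walschaers}. To our knowledge, however, the maximum total power available from a dephased, reabsorbing ensemble at a given coupling strength has not been found. As we will see, the bounds that follow from a single sum rule can overestimate it by a factor of three.

Here we solve this optimization problem within the model of Ref.~\cite{tokman}, extended to any number of modes and with the full frequency dependence of the electron response. We obtain two exact limits. The first, Eq.~(\ref{main1}), is for a homogeneously broadened transition with given linewidth, populations and Ohmic loss. The second, Eq.~(\ref{main2}), covers every line shape of a noninverted medium and permits temporal modulation. In each case we prove the upper bound and construct systems that approach it. For the first limit we borrow the reflection coefficient of matching theory, but replace the integral constraints with an identity that gives the exact shortfall of any design. For the second we use the angles between subspaces \cite{qiu}.

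Section II sets up the model and solves it. Section III finds the optimum for a homogeneous line. Section IV treats arbitrary line shapes and modulated systems, and compares the limits with simple cavities. The Appendices contain the technical steps of the proofs.

\section{Emission from nonequilibrium electrons in a multimode cavity}

\subsection{Heisenberg-Langevin equations}

Consider a QW of area $S$ in a metal-clad gap of subwavelength thickness $L_z$. We collect the annihilation operators of a finite but arbitrary number of field modes in a vector $\hat{\mb c}$. Of these modes, $M$ are gap modes that overlap with the QW. We call them active and denote the projector on them by $\Pi$. The remaining, auxiliary modes describe antennas, gratings or external resonators without emitters.

Let $\hat\rho_j$ be the off-diagonal element of the density operator for the transition $j$ between a state in subband 2 and a state in subband 1. As in \cite{tokman}, we use the rotating-wave approximation and treat the populations $n_{1j}$, $n_{2j}$ as constants maintained by pumping. All frequencies are measured from the line center $\omega_{21}$. The multimode form of Eqs.~(38) and (40) of \cite{tokman} is
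\begin{align}
\dot{\hat{\mb c}}+(iH+\Gamma_r+\Gamma_\sigma)\hat{\mb c}&=i\sum_j\mb g_j\hat\rho_j+\hat{\mb L},\label{eqc}\\
\dot{\hat\rho}_j+(i\omega_j+\gamma_j)\hat\rho_j&=i(n_{1j}-n_{2j})\,\mb g_j^\dagger\hat{\mb c}+\hat F_j .\label{eqrho}
\end{align}
The Hermitian matrix $H$ contains the mode frequencies and the couplings between modes. The positive semidefinite matrices $\Gamma_r$ and $\Gamma_\sigma$ describe radiative and Ohmic losses. The electronic noise satisfies
\begin{equation}
\langle\hat F_j^\dagger(t)\hat F_{j'}(t')\rangle=2\gamma_jn_{2j}\,\delta_{jj'}\delta(t-t').\label{noise}
\end{equation}
We omit the thermal background of the field reservoirs, so that $\hat{\mb L}$ does not contribute to normally ordered averages. The outcoupled power is $P=\hbar\omega_{21}\Phi$, where $\Phi=2\langle\hat{\mb c}^\dagger\Gamma_r\hat{\mb c}\rangle$ is the photon flux.

The components of $\mb g_j$ are proportional to Fourier coefficients of the lateral mode profiles, and these profiles are mutually orthogonal. Take a laterally uniform QW and any quantity $f_j=f_{\mb k}$ whose variation with the electron quasimomentum $\mb k$ is negligible on the scale of the photon wave number. The Parseval identity and the mode normalization of \cite{tokman} then give
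\begin{equation}
\sum_jf_j\,\mb g_j\mb g_j^\dagger=\Omega^2\,\Pi\sum_{\mb k}f_{\mb k},\qquad
\Omega^2=\frac{2\pi\omega_{21}|d_{21}|^2}{\hbar\varepsilon SL_z}.\label{parseval}
\end{equation}
Here $d_{21}$ is the dipole moment and $\varepsilon$ is the dielectric constant. A layered or dispersive filling changes only the value of $\Omega$. With $N_{1,2}=\sum_{\mb k}n_{1,2\,\mb k}$, the strengths of absorption and emission are
\begin{equation}
\alpha=\Omega^2(N_1-N_2),\qquad\beta=\Omega^2N_2>0 .
\end{equation}
They depend on the sheet densities and on the gap, but not on the lateral shape. For $\alpha>0$ we also use the collective Rabi frequency $G=\sqrt\alpha$ and the occupation number $\bar n=\beta/\alpha$.

We assume that the field in the gap suffers Ohmic decay at a rate of at least $\sigma\ge0$:
\begin{equation}
\Gamma_\sigma\ge\sigma\Pi .\label{ohmic}
\end{equation}
By a \emph{design} we mean any choice of the auxiliary modes and of the matrices $H$, $\Gamma_r$, $\Gamma_\sigma$ for which Eq.~(\ref{ohmic}) holds and all eigenmodes of Eqs.~(\ref{eqc}), (\ref{eqrho}) decay. Reciprocity is not required.

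\subsection{Outcoupled power}

We take Fourier components $\propto e^{-i\omega t}$ and write $s=-i\omega$. Causal response functions are then analytic for $\re s>0$. Eliminating $\hat\rho_j$ gives $Z\hat{\mb c}=i\sum_j\mb g_j\hat F_j/(s+\gamma_j+i\omega_j)+\hat{\mb L}$, where
\begin{equation}
Z(s)=s+iH+\Gamma_r+\Gamma_\sigma+\Sigma(s),\qquad
\Sigma(s)=\sum_j\frac{(n_{1j}-n_{2j})\,\mb g_j\mb g_j^\dagger}{s+\gamma_j+i\omega_j}.
\end{equation}
Using Eq.~(\ref{noise}), we find
\begin{equation}
\Phi=\frac2\pi\int\Tr\left[\Gamma_rZ^{-1}\mathcal N\,(Z^{-1})^\dagger\right]d\omega,\qquad
\mathcal N(\omega)=\sum_j\frac{\gamma_jn_{2j}\,\mb g_j\mb g_j^\dagger}{\gamma_j^2+(\omega-\omega_j)^2}.\label{flux}
\end{equation}
Frequency integrals without limits run over the real axis. To compare with free space, we define the effective quality factor per active mode as in \cite{tokman}:
\begin{equation}
P=\hbar\omega_{21}A^{(0)}N_2\left[\frac{6}{\pi^2}\frac{(\lambda/2\sqrt\varepsilon)^3}{SL_z}\right]MQ_{\rm eff},\qquad
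Q_{\rm eff}=\frac{\omega_{21}\Phi}{4M\beta},\label{Q}
\end{equation}
where $A^{(0)}=4\omega_{21}^3|d_{21}|^2\sqrt\varepsilon/3\hbar c^3$ and $\lambda$ is the vacuum wavelength.

One family of designs will be used repeatedly. Let a single active mode, tuned to $\omega_{21}$, have the Ohmic rate $\sigma$. Couple it with strengths $J_l$ to auxiliary resonators that have frequencies $\nu_l$ and purely radiative decay rates $\kappa_l$. Eliminating their amplitudes from Eq.~(\ref{flux}) gives
\begin{equation}
\Phi=\frac2\pi\int\frac{\mathcal N\,\re K}{|s+\sigma+\Sigma+K|^2}\,d\omega,\qquad
K(s)=\sum_l\frac{J_l^2}{s+\kappa_l+i\nu_l}.\label{star}
\end{equation}
The function $K$ acts as a frequency-dependent radiative decay rate.

\subsection{Single-mode cavity}

For a homogeneous line, $\omega_j=0$ and $\gamma_j=\gamma$, so that
\begin{equation}
\Sigma=\frac{\alpha}{s+\gamma}\,\Pi,\qquad\mathcal N=\frac{\beta\gamma}{\gamma^2+\omega^2}\,\Pi .\label{hom}
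\end{equation}
For one mode with detuning $\delta$ and total decay rate $\Gamma=\Gamma_r+\sigma$, evaluation of Eq.~(\ref{flux}) by residues yields
\begin{equation}
\Phi=\frac{2\beta\Gamma_r}{(\Gamma+\gamma)\left[\Gamma+\alpha/\gamma+\Gamma\delta^2/(\Gamma+\gamma)^2\right]}.\label{single}
\end{equation}
This is the familiar result for two coupled damped oscillators (cf.\ \cite{ciuti}), and it serves as our benchmark. At resonance, Eq.~(48) of \cite{tokman} has $\Gamma+\gamma+\alpha/\gamma$ in place of the factor $\Gamma+\gamma$, because $\Sigma$ is taken there at a fixed frequency. The two agree when $|\alpha|\ll\gamma(\Gamma+\gamma)$.

If $\sigma+\alpha/\gamma<0$, lowering $\Gamma_r$ brings the cavity to the lasing threshold, and the flux of the linear theory is unbounded. We therefore assume
\begin{equation}
\sigma+\alpha/\gamma>0 ,\label{stable}
\end{equation}
which includes inverted media whose gain is below the Ohmic loss. Then Eq.~(\ref{single}) is largest at $\delta=0$ and $\Gamma_r^2=(\sigma+\gamma)(\sigma+\alpha/\gamma)$, where it equals
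\begin{equation}
\Phi_1=\frac{2\beta}{\left(\sqrt{\sigma+\gamma}+\sqrt{\sigma+\alpha/\gamma}\right)^2}.\label{phi1}
\end{equation}

\section{Maximum emission from a homogeneously broadened transition}

\subsection{Restrictions imposed by passivity}

We now fix $M$, $\alpha$, $\beta$, $\gamma>0$ and $\sigma$, and consider an arbitrary design. Define
\begin{equation}
Y(s)=s+\sigma+\frac{\alpha}{s+\gamma},\qquad p(s)=\alpha\gamma+\sigma(\gamma^2-s^2).
\end{equation}
By Eq.~(\ref{stable}), $\re Y>0$ for $\re s\ge0$. On the frequency axis $\re Y=R(\omega)$, where $R=p(-i\omega)/(\gamma^2+\omega^2)$.

Let $\mb e$ be the unit vector of one active mode, and put $\mb v=Z^{-1}\mb e$ and $x(s)=\mb e^\dagger\mb v$. The function $x$ is rational and has no poles for $\re s\ge0$. Since $Z=s+O(1)$,
\begin{equation}
x(s)=1/s+O(s^{-2}),\qquad s\to\infty .\label{asym}
\end{equation}
Equations (\ref{ohmic}) and (\ref{hom}) give $(Z+Z^\dagger)/2\ge\Gamma_r+(\re Y)\,\mb e\mb e^\dagger$ for $\re s\ge0$. Together with $\mb v^\dagger Z\mb v=\overline x$, where the bar denotes complex conjugation, this implies
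\begin{equation}
0\le\mb v^\dagger\Gamma_r\mb v\le\re x-(\re Y)|x|^2 .\label{passive}
\end{equation}

Following matching theory \cite{fano,youla}, we introduce the reflection coefficient
\begin{equation}
r(s)=\frac{s-\gamma}{s+\gamma}+\frac{2p(s)\,x(s)}{(s+\gamma)^2}.\label{r}
\end{equation}
On the frequency axis $r=(1-2Rx)(s-\gamma)/(s+\gamma)$, and therefore
\begin{equation}
1-|r|^2=4R\left(\re x-R|x|^2\right).\label{mod}
\end{equation}
In particular, $|r|\le1$ there. The trace in Eq.~(\ref{flux}) is a sum of $M$ terms $\Phi_{\mb e}$, one for each active mode, and each of them obeys
\begin{equation}
\Phi_{\mb e}=\frac2\pi\int\frac{\beta\gamma\,\mb v^\dagger\Gamma_r\mb v}{\gamma^2+\omega^2}\,d\omega
\le\int\eta\left(1-|r|^2\right)\frac{d\omega}{2\pi},\qquad
\eta(\omega)=\frac{\beta\gamma}{p(-i\omega)}.\label{phie}
\end{equation}
The whole design, including the other active modes, enters the right-hand side only through the scalar function $x$.

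\subsection{The optimal reflection coefficient}

We will show that the maximum is reached within the following family. For $0<\theta<\pi$ let
\begin{equation}
W=\frac{\pi(\gamma+\sigma)}{1-\theta\cot\theta},\qquad z=-W\cot\theta,\qquad z_+=\max(z,0),\label{Wz}
\end{equation}
and
\begin{equation}
r_\theta(s)=\frac{s-z_+}{s+z_+}\exp\left[-\frac1\pi\int_{-W}^{W}\frac{u(\omega)\,d\omega}{s+i\omega}\right],\qquad
u(\omega)=\frac12\ln\frac{W^2+z^2}{\omega^2+z^2}.\label{rtheta}
\end{equation}
For $\re s>0$ this function is analytic and $|r_\theta|\le1$. On the frequency axis
\begin{equation}
|r_\theta|^2=\min(1,q),\qquad q(\omega)=\frac{\omega^2+z^2}{W^2+z^2}.\label{q}
\end{equation}
Inverting Eq.~(\ref{r}), we associate with it the response function
\begin{equation}
x_\theta(s)=\frac{(s+\gamma)^2}{2p(s)}\left[r_\theta(s)-\frac{s-\gamma}{s+\gamma}\right].\label{xtheta}
\end{equation}
The angle $\theta$ is fixed by the equation
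\begin{subequations}\label{cond}
\begin{align}
r_\theta(s_0)&=\frac{s_0-\gamma}{s_0+\gamma},\quad s_0=\sqrt{\gamma^2+\alpha\gamma/\sigma},&&\text{if }\sigma>0,\label{conda}\\
\alpha&=\frac{\gamma^2-z^2}{3}+\frac{W^3}{9\pi\gamma},&&\text{if }\sigma=0.\label{condb}
\end{align}
\end{subequations}
Appendix A establishes three facts:

(a) Equation (\ref{cond}) has a root $\theta\in(0,\pi)$.

(b) For any such root, $x_\theta$ is analytic and bounded for $\re s>0$ and satisfies Eq.~(\ref{asym}).

(c) The function $(z^2-s^2)/[(s+\gamma)^2r_\theta(s)]$ is analytic and bounded for $\re s>0$.

\subsection{The exact limit}

Let $\theta$ be a root of Eq.~(\ref{cond}) and define the weight $w=\eta\max(1,q)$. By Eq.~(\ref{q}), $w|r_\theta|^2=\eta q$ at all frequencies. Since $r-r_\theta=2p\,(x-x_\theta)/(s+\gamma)^2$ and $\omega^2+z^2=z^2-s^2$, we have on the frequency axis
\begin{equation}
w\,\overline{r_\theta}\,(r-r_\theta)=\frac{2\beta\gamma}{W^2+z^2}\;\frac{z^2-s^2}{(s+\gamma)^2\,r_\theta}\;(x-x_\theta).\label{cross}
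\end{equation}
By (b), (c) and Eq.~(\ref{asym}), the right-hand side is analytic and bounded for $\re s>0$ and decays as $s^{-2}$. Its integral over $\omega$ therefore vanishes by Cauchy's theorem.

Now multiply the identity
\[
1-|r|^2=1-|r_\theta|^2-|r-r_\theta|^2-2\re\left[\overline{r_\theta}\,(r-r_\theta)\right]
\]
by $w$ and integrate. The integrals converge. Indeed, for $\sigma>0$ we have $w=O(1)$ and $r-r_\theta=O(\omega^{-2})$, while for $\sigma=0$ we have $w=O(\omega^2)$ and $r-r_\theta=O(\omega^{-4})$. Since $w=\eta$ wherever $|r_\theta|<1$, the result is
\begin{equation}
\int\eta\left(1-|r|^2\right)d\omega=\int\eta\left(1-|r_\theta|^2\right)d\omega
-\int\left[w|r-r_\theta|^2+(w-\eta)\left(1-|r|^2\right)\right]d\omega .\label{identity}
\end{equation}
Both terms in the square brackets are nonnegative. The first cannot vanish identically, because $r$ is rational and, by Eq.~(\ref{q}), $r_\theta$ is not. Substituting into Eq.~(\ref{phie}) and summing over the active modes, we find that every design has $\Phi<M\Phi_*$, where $\Phi_*=\int\eta(1-|r_\theta|^2)\,d\omega/2\pi$.

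Conversely, inserting $K=1/x_\theta-Y$ into the integral in Eq.~(\ref{star}) gives exactly $\Phi_*$, by Eq.~(\ref{mod}). Appendix B shows that this $K$ is passive and that finite sets of auxiliary resonators approach the same flux. Tuning each active mode to $\omega_{21}$ and giving it its own set of resonators, we arrive at
\begin{equation}
\sup_{\rm designs}\Phi=M\Phi_*,\qquad
\Phi_*=\frac{\beta\gamma\sin^2\theta}{2\pi}\int_{-W}^{W}\frac{1-\omega^2/W^2}{\alpha\gamma+\sigma(\gamma^2+\omega^2)}\,d\omega ,\label{main1}
\end{equation}
with $W$ and $\theta$ given by Eqs.~(\ref{Wz}) and (\ref{cond}). The argument applies to any root $\theta$, so the value of $\Phi_*$ is unambiguous.

This is our first main result. The integrand in Eq.~(\ref{main1}) is the optimal emission spectrum, and it vanishes outside the band $|\omega|<W$. Equation (\ref{identity}) shows that any nearly optimal design must have $r$ close to $r_\theta$ in the weighted mean square. Since the bound is strict, $\Phi_*>\Phi_1$: the best single-mode cavity can always be improved.

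\subsection{Special cases and simple estimates}

(i) For $\sigma=0$ the optimal spectrum is an inverted parabola, and the limit has an elementary parametric form:
\begin{equation}
\Phi_*=\frac{2\bar n\gamma}{3}\,\frac{\sin^2\theta}{1-\theta\cot\theta},\qquad
\frac{G^2}{\gamma^2}=\frac13-\frac{\pi^2\cot^2\theta}{3(1-\theta\cot\theta)^2}+\frac{\pi^2}{9(1-\theta\cot\theta)^3}.\label{lossless}
\end{equation}
For example, $\theta=\pi/2$ corresponds to $G=1.196\gamma$ and gives $W=\pi\gamma$ and $\Phi_*=2\bar n\gamma/3$.

(ii) For $\sigma>0$ the integral in Eq.~(\ref{main1}) gives
\begin{equation}
\Phi_*=\frac{\beta\gamma\sin^2\theta}{\pi\sigma W^2}\left[\frac{W^2+s_0^2}{s_0}\arctan\frac{W}{s_0}-W\right].
\end{equation}
In a medium pumped to transparency, $\alpha=0$, Eq.~(\ref{conda}) reduces to $z=s_0=\gamma$. The bandwidth then follows from $W-\gamma\arctan(W/\gamma)=\pi\sigma$.

Two weaker but simpler bounds are useful for comparison. First, dropping $R|x|^2$ in Eq.~(\ref{mod}) and using the Poisson formula gives $\Phi_{\mb e}\le2\beta\re x(\gamma)$, while Eq.~(\ref{passive}) gives $|x(\gamma)|\le1/Y(\gamma)$. This is a density-of-states bound of the type derived in \cite{shim}. Second, for $\sigma>0$ the weight $\eta$ is proportional to the Poisson kernel at $s_0$. The $\eta$-weighted mean of $|r|^2$ is then at least $|r(s_0)|^2=(s_0-\gamma)^2/(s_0+\gamma)^2$. Thus
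\begin{equation}
\Phi_*\le\min\left\{\frac{2\beta}{\gamma+\sigma+\alpha/2\gamma},\ \frac{2\beta}{\left(\sqrt\sigma+\sqrt{\sigma+\alpha/\gamma}\right)^2}\right\}.\label{simple}
\end{equation}
At $\sigma=0$ the second entry is $2\bar n\gamma$. It follows in that case from $1-|r_\theta|^2\le2u$ and the Bode-Fano integral $\int_{-W}^Wu\,d\omega\le2\pi\gamma$; see Eq.~(\ref{moments}). Comparison with Eq.~(\ref{phi1}) shows that a single mode becomes asymptotically optimal for $\sigma\gg\gamma$ or $G\gg\gamma$.

\section{Maximum emission for an arbitrary line shape}

\subsection{Upper bound for static and modulated systems}

Next we let the frequencies $\omega_j$, linewidths $\gamma_j$, couplings $\mb g_j$ and populations be arbitrary, with the only condition $n_{1j}>n_{2j}$. We also let $H$, $\Gamma_r\ge0$, $\Gamma_\sigma\ge0$, $\omega_j$ and $\gamma_j\ge0$ be arbitrary piecewise continuous functions of time in Eqs.~(\ref{eqc})--(\ref{noise}). Frequency-domain sum rules do not apply to such systems.

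Introduce the occupation numbers $\bar n_j=n_{2j}/(n_{1j}-n_{2j})$ and the matrix $V$ with columns $\mb g_j\sqrt{n_{1j}-n_{2j}}$. Let the vector $\hat{\mb a}$ consist of $\hat{\mb c}$ and of the operators $\hat\rho_j/\sqrt{n_{1j}-n_{2j}}$. Its correlation matrix $C_{mn}=\langle\hat a_n^\dagger\hat a_m\rangle$ obeys
\begin{equation}
\dot C=-i[\mathcal H,C]-\Lambda C-C\Lambda+\begin{pmatrix}0&0\\0&{\rm diag}(2\gamma_j\bar n_j)\end{pmatrix},\label{cov}
\end{equation}
where
\[
\mathcal H=\begin{pmatrix}H&-V\\-V^\dagger&{\rm diag}(\omega_j)\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\Gamma_r+\Gamma_\sigma&0\\0&{\rm diag}(\gamma_j)\end{pmatrix}.
\]
We will bound the number of photons emitted during a time $\tau$. The initial condition contributes at most $\Tr C(0)$ to this number and does not affect the long-time average, so we set $C(0)=0$.

We first represent the damping by unitary evolution in a larger space. Divide the time interval into steps of length $\Delta t$. In each step apply $e^{-i\mathcal H\Delta t}$. Then, for each of $\Gamma=\Gamma_r,\Gamma_\sigma,\gamma_1,\gamma_2,\dots$ in turn, mix the modes on which $\Gamma$ acts with fresh reservoir modes by the unitary matrix
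\begin{equation}
\begin{pmatrix}e^{-\Gamma\Delta t}&-\sqrt{1-e^{-2\Gamma\Delta t}}\\ \sqrt{1-e^{-2\Gamma\Delta t}}&e^{-\Gamma\Delta t}\end{pmatrix}.\label{mix}
\end{equation}
The reservoir modes of the field are initially empty, and those of transition $j$ have occupation $\bar n_j$. To first order in $\Delta t$, one step reproduces Eq.~(\ref{cov}) and adds $\Phi\Delta t$ photons to the radiative reservoir. The scheme therefore converges as $\Delta t\to0$.

At finite $\Delta t$ the whole evolution is a unitary matrix $U$ on a finite-dimensional space. The emitted photon number is $\Tr(E_rUC_0U^\dagger)$, where $E_r$ projects on the radiative reservoir and $C_0$ is the diagonal matrix of initial occupations. For $y>0$, let $E_y$ project on the transitions with $\bar n_j>y$ together with their reservoir modes. Then $C_0\le\int_0^\infty E_y\,dy$ and $E_r\le1-E_y$, so that
\begin{equation}
\Tr(E_rUC_0U^\dagger)\le\int_0^\infty\Tr(X_y^\dagger X_y)\,dy,\qquad X_y=(1-E_y)UE_y .\label{layer}
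\end{equation}

Write the singular values of $X_y$ as $\sin\vartheta_l$, with $0\le\vartheta_l\le\pi/2$. The matrices (\ref{mix}) commute with $E_y$ and leave these angles unchanged. The only block of $\mathcal H$ that connects the ranges of $E_y$ and $1-E_y$ is $-V_y$, where $V_y$ consists of the columns of $V$ with $\bar n_j>y$. As shown in Appendix C, this implies
\begin{equation}
\sum_l\vartheta_l\le\tau\,\|V_y\|_1 ,\label{angles}
\end{equation}
where $\|\cdot\|_1$ is the sum of singular values. Finally, $\sin^2\vartheta\le\xi\vartheta$, where
\begin{equation}
\xi=\max_{\vartheta>0}\frac{\sin^2\vartheta}{\vartheta}=0.7246\ldots
\end{equation}
The maximum is reached at $\vartheta_0=1.1655\ldots$, the first positive root of $\tan\vartheta=2\vartheta$. Hence $\Tr(X_y^\dagger X_y)\le\xi\tau\|V_y\|_1$ for every $\Delta t$, and the time-averaged flux satisfies
\begin{equation}
\Phi\le\xi\int_0^\infty\|V_y\|_1\,dy\le\xi\,\|V\|_1\max_j\bar n_j .\label{general}
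\end{equation}

For a laterally uniform QW, Eq.~(\ref{parseval}) gives $VV^\dagger=G^2\Pi$, so that $\|V\|_1=MG$. If the transitions share one occupation number $\bar n$, we obtain our second main result:
\begin{equation}
\Phi\le\xi M\bar nG=\xi M\,\frac{\Omega N_2}{\sqrt{N_1-N_2}},\qquad Q_{\rm eff}\le\frac{\xi}{4}\,\frac{\omega_{21}}{G}.\label{main2}
\end{equation}
At a fixed excited fraction $N_2/N_1$, the maximum power per mode grows only as the square root of the electron density and as $L_z^{-1/2}$. The Purcell formula would give a linear dependence on both the density and $L_z^{-1}$.

\subsection{A static system that reaches the bound}

The number $\xi$ is known from the optimal timing of a Rabi oscillation between two oscillators, for example in the charging of quantum batteries \cite{andolina}. There the exchange is interrupted at the time $\vartheta_0/G$. We now show that the same rate can be sustained in a steady state, without any modulation.

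Take one active mode and $\sigma=0$. Put $W_0=\pi G/\vartheta_0$ and
\begin{equation}
h(s)=\tan\left(\frac{\vartheta_0}{\pi}\arctan\frac{W_0}{s}\right),\qquad\Sigma=Gh,\qquad K=\frac Gh-s .\label{h}
\end{equation}
For $\re s>0$ the argument of the tangent has real part between $0$ and $\vartheta_0/2$. Therefore $h$ and $1/h$ have positive real parts. Also, $h=G/s+O(s^{-3})$ at infinity. As explained in Appendix B, it follows that $\Sigma$ describes an inhomogeneously broadened line of total strength $G^2$, and that $K$ describes a passive outcoupler.

For a common occupation number, $\mathcal N=\bar n\re\Sigma$. Writing $h=\tan(a+ib)$, we have
\[
\re h=\frac{\sin2a}{\cos2a+\cosh2b},\qquad|1+h^2|=\frac{2}{\cos2a+\cosh2b},
\]
and Eq.~(\ref{star}) becomes
\begin{equation}
\Phi=\bar n\int\left(\frac{2\re h}{|1+h^2|}\right)^2\frac{d\omega}{2\pi}=\bar n\int\sin^2(2a)\,\frac{d\omega}{2\pi}.
\end{equation}
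On the frequency axis, $2a=\vartheta_0$ for $|\omega|<W_0$ and $a=0$ for $|\omega|>W_0$. Thus
\begin{equation}
\Phi=\bar n\,\frac{W_0}{\pi}\sin^2\vartheta_0=\xi\bar nG .
\end{equation}
By Appendix B, finite systems with the same $G$ and $\bar n$ approach this value. Taking $M$ independent copies shows that the constant in Eq.~(\ref{main2}) cannot be reduced. The optimal spectrum is flat, with emissivity $\sin^2\vartheta_0=0.845$ over a band of full width $2W_0=5.39\,G$. Once the line shape and the outcoupler are optimized, modulation of frequencies and losses brings no further gain.

\subsection{Comparison with simple cavities}

The simplest step beyond a single mode is to outcouple it through one auxiliary resonator, $K=J^2/(s+\kappa)$. For a homogeneous line and $\sigma=0$, Eq.~(\ref{star}) gives
\[
\Phi=\frac{2\beta\gamma\kappa(\gamma+\kappa)J^2}{(\gamma J^2+\kappa G^2)\left[\kappa J^2+\gamma G^2+\gamma\kappa(\gamma+\kappa)\right]} .
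\]
The maximum over $J$ is at $J^2=G\sqrt{G^2+\kappa(\gamma+\kappa)}$ and equals
\begin{equation}
\Phi_2=\frac{2\beta\gamma\kappa(\gamma+\kappa)}{\left[G\kappa+\gamma\sqrt{G^2+\kappa(\gamma+\kappa)}\right]^2}.\label{phi2}
\end{equation}

Table~\ref{tab} lists the values of these closed-form expressions at four points of the curve (\ref{lossless}). At these points $\Phi_*$ exceeds the best single-mode flux by 7--15\%, and one auxiliary resonator already delivers more than 98\% of $\Phi_*$. No further complexity of the design can then add more than 2\%. The simple bounds (\ref{simple}) would not allow this conclusion, since they are too high by a factor of up to three. The formula of Ref.~\cite{tokman}, on the other hand, underestimates the available power, by a factor that tends to four for $G\gg\gamma$.

\begin{table}[h]
\caption{Photon flux per active mode in units of $\bar n\gamma$, for $\sigma=0$. The third column is Eq.~(48) of \cite{tokman} at resonance, maximized over $\Gamma_r$; it equals $2G^2/(G+\sqrt{G^2+\gamma^2})^2$. The value of $\kappa/\gamma$ used in $\Phi_2$ is given in parentheses. In the last column the line shape is optimized as well.}
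\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\theta$&$G/\gamma$&Ref.~\cite{tokman}&$\Phi_1$&$\Phi_2$&$\Phi_*$&Eq.~(\ref{simple})&Eq.~(\ref{main2})\\
\hline
$3\pi/4$&0.265&0.083&0.088&0.098 (0.6)&0.099&0.136&0.192\\
$2\pi/3$&0.459&0.173&0.198&0.222 (1)&0.226&0.381&0.332\\
$\pi/2$&1.196&0.377&0.593&0.655 (2)&0.667&1.668&0.866\\
$\pi/3$&3.325&0.479&1.182&1.252 (6)&1.265&2&2.410\\
\end{tabular}
\end{ruledtabular}
\end{table}

The factor of three refers to the two sum-rule bounds in their usual form, $2\beta/\gamma$ and $2\bar n\gamma$, at $\theta=\pi/2$. The reabsorption term $\alpha/2\gamma$ retained in Eq.~(\ref{simple}) reduces it to 2.5.

More can be gained by shaping the line. A Lorentzian line in a single-mode cavity yields at most $\bar nG/2$, reached at $\gamma=\Gamma_r=G$. The limit (\ref{main2}) is 45\% higher.

As an example, take a mid-infrared intersubband transition with $\hbar\omega_{21}=150$ meV, full linewidth $2\hbar\gamma=10$ meV and $\hbar G=6$ meV. This is the third row of the table. The formula of \cite{tokman} gives $Q_{\rm eff}=2.0$, the best single-mode cavity gives 3.1, and the limit over all designs is 3.5. No line shape or modulation can raise it above 4.6. These values multiply the geometric factor in Eq.~(\ref{Q}). At any density, the first entry of Eq.~(\ref{simple}) gives $Q_{\rm eff}<\omega_{21}/2\gamma=15$. In particular, the estimate $Q_{\rm eff}\sim5\,\omega_{21}/2\gamma$ quoted in the preprint version of \cite{tokman} cannot be reached while the gain is below the Ohmic loss.

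Our results are exact for Eqs.~(\ref{eqc})--(\ref{noise}) and share their range of validity. They require couplings and bandwidths small compared with $\omega_{21}$, and pumping strong enough to keep the populations fixed. Modulation that creates photon pairs is not included. The upper bounds hold for any additional loss, whereas approaching them requires auxiliary resonators whose loss is mostly radiative. We have specified these resonators through their frequencies and couplings and have not addressed their geometric layout.

To summarize, we have determined the largest spontaneous emission power that any passive outcoupling structure can extract from a homogeneously broadened 2D emitter in a subwavelength gap. We have also found the largest power compatible with a given collective Rabi frequency when the line shape and the modulation are free. Both limits come with explicit optimal spectra and can be approached by static systems.

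\appendix

\section{Properties of the optimal reflection coefficient}

Let $m=\gamma+\sigma$. From Eq.~(\ref{Wz}), $|z|\arctan(W/|z|)=\pi z_+-z\theta$ and $W+z\theta=\pi m$. Integration by parts then gives
\begin{align}
\int_{-W}^Wu\,d\omega&=2\int_0^W\frac{\omega^2d\omega}{\omega^2+z^2}=2\pi(m-z_+),\nonumber\\
\int_{-W}^W\omega^2u\,d\omega&=\frac23\int_0^W\frac{\omega^4d\omega}{\omega^2+z^2}=\frac{2W^3}{9}-\frac{2\pi}{3}z^2(m-z_+).\label{moments}
\end{align}
The function $r_\theta$ is analytic at infinity. When Eq.~(\ref{rtheta}) is expanded in $1/s$, the terms with $z_+$ cancel, and
\begin{equation}
\ln r_\theta=-\frac{2m}{s}+\left(\frac{2W^3}{9\pi}-\frac{2mz^2}{3}\right)\frac1{s^3}+O(s^{-5}).\label{expand}
\end{equation}
This is to be compared with $\ln[(s-\gamma)/(s+\gamma)]=-2\gamma/s-2\gamma^3/3s^3+O(s^{-5})$.

\emph{Proof of (a).} Let $\sigma>0$. The number $r_\theta(s_0)$ is real and continuous in $\theta$. At $z=0$ continuity follows by dominated convergence, since the logarithmic singularity of $u$ is integrable. Because $0\le u\le-\ln|\cos\theta|$, the exponential in Eq.~(\ref{rtheta}) at $s=s_0$ tends to 1 both as $\theta\to0$ and as $\theta\to\pi$. In the first limit $z_+=0$, so $r_\theta(s_0)\to1$. In the second $z\to m$, so $r_\theta(s_0)\to(s_0-m)/(s_0+m)$. Since $0<\gamma<m$, the value $(s_0-\gamma)/(s_0+\gamma)$ lies strictly between these limits, and a root exists.

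For $\sigma=0$, the right-hand side of Eq.~(\ref{condb}) is the continuous function written out in Eq.~(\ref{lossless}). It tends to zero as $\theta\to\pi$ and diverges as $9\pi^2\gamma^2/5\theta^4$ for $\theta\to0$. It therefore takes every positive value.

\emph{Proof of (b).} For $\sigma>0$ we have $p=\sigma(s_0^2-s^2)$, with $s_0>0$ by Eq.~(\ref{stable}). The only zero of $p$ with $\re s\ge0$ is $s_0$, and Eq.~(\ref{conda}) removes the corresponding pole of $x_\theta$. By Eq.~(\ref{expand}), the bracket in Eq.~(\ref{xtheta}) equals $-2\sigma/s+O(s^{-2})$, which gives Eq.~(\ref{asym}).

For $\sigma=0$, $p=\alpha\gamma$ is a constant. By Eqs.~(\ref{expand}) and (\ref{condb}), the bracket equals $2\alpha\gamma/s^3+O(s^{-4})$, which again gives Eq.~(\ref{asym}). In both cases boundedness now follows from $|r_\theta|\le1$.

\emph{Proof of (c).} Denote the exponential factor in Eq.~(\ref{rtheta}) by $f(s)$. It has no zeros for $\re s>0$, and $-\ln|f|$ is the Poisson integral of $u$, extended by zero outside the band. On the whole frequency axis
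\[
u\le\ln\left|\frac{s+|z|+W}{s+|z|}\right| .
\]
Taking Poisson integrals of both sides gives $1/|f(s)|\le|s+|z|+W|/|s+|z||$ for $\re s>0$. If $z>0$, the zero of $r_\theta$ at $s=z$ is canceled by $z^2-s^2$. For either sign of $z$, the function $(z^2-s^2)/r_\theta$ is thus analytic, with modulus at most $(|s|+|z|+W)^2$. Division by $(s+\gamma)^2$ makes it bounded.

\section{Realization by finite sets of resonators and transitions}

We use the Herglotz theorem in the following form \cite{garnett}. If $f$ is analytic with $\re f\ge0$ for $\re s>0$, then $\re f$ is the sum of $A\re s$ and the Poisson integral of a positive measure on the frequency axis. Here $A=\lim_{s\to+\infty}f(s)/s$. The boundary values of $f$ exist almost everywhere, and their real part is the density of the absolutely continuous part of the measure.

Suppose in addition that $f$ is real for real $s$, analytic at infinity, and purely imaginary on the frequency axis at large $|\omega|$. Then the measure has compact support, and
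\begin{equation}
f(s)=\int\frac{d\mu(\nu)}{s+i\nu},\qquad d\mu\ge0,\qquad\int d\mu=\lim_{s\to\infty}sf(s).\label{herglotz}
\end{equation}

Consider first $K=1/x_\theta-Y$ from Sec.~III. Equation (\ref{mod}) and $|r_\theta|\le1$ give $\re x_\theta\ge R|x_\theta|^2$ almost everywhere on the axis. Since $x_\theta$ is bounded, analytic and not constant, $\re x_\theta>0$ throughout the half-plane. The Herglotz theorem thus applies to $1/x_\theta$, with $A=1$ and with density $\re(1/x_\theta)\ge R$. On the other hand, $\re Y$ is the sum of $\re s$ and the Poisson integral of $R$. Subtracting, we find $\re K\ge0$ for $\re s>0$.

Further, $K$ is real for real $s$ and is analytic at infinity by Eq.~(\ref{asym}). It is imaginary at large $|\omega|$, where $|r_\theta|=1$. Therefore $K$ has the form (\ref{herglotz}).

Consider next the functions in Eq.~(\ref{h}). The function $h$ is odd, real for real $s$, and analytic at infinity. Hence $\Sigma=Gh$ has the form (\ref{herglotz}) with total weight $G^2$. The function $G/h$ has $A=1$, so $K=G/h-s$ has nonnegative real part and also has the form (\ref{herglotz}).

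It remains to approximate these functions by finite systems. Replace $f(s)$ by $f(s+\epsilon)$, with $\epsilon>0$. Divide the support of $\mu$ into small cells, and concentrate the weight of each cell at one point $\nu_l$. For $f=K$ this gives a design of the type (\ref{star}), with $\kappa_l=\epsilon$ and $J_l^2$ equal to the weight of the cell. For $f=\Sigma$ it gives transitions with frequencies $\nu_l$, linewidths $\epsilon$ and the same total strength $G^2$. These systems are stable, because $\re(s+\sigma+\Sigma+K)>0$ for $\re s\ge0$.

Now refine the cells at fixed $\epsilon$, and then let $\epsilon\to0$. The integrand in Eq.~(\ref{star}) is nonnegative and converges almost everywhere at each stage. By Fatou's lemma, applied twice, the supremum of the fluxes of these finite systems is at least the flux calculated from the limiting functions.

\section{Growth of the angles between two subspaces}

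Inequality (\ref{angles}) expresses the fact that the sum of the principal angles is a metric on subspaces \cite{qiu}. We give a direct proof of the form needed here.

Let $E$ be a projector in a finite-dimensional space, and let $i\dot U=\mathcal H(t)U$ with $U(0)=1$. Put $X=(1-E)UE$, $T=EUE$ and $B=(1-E)\mathcal HE$. On the range of $E$ define $D=X^\dagger X$. Unitarity gives $T^\dagger T=1-D$. The diagonal blocks of $\mathcal H$ drop out of the equation for $D$:
\begin{equation}
\dot D=-iX^\dagger BT+iT^\dagger B^\dagger X .
\end{equation}
For $\epsilon>0$ define a continuously differentiable function on $[0,1]$ by
\[
\varphi_\epsilon(0)=0,\qquad\varphi_\epsilon'(y)=\min\left\{\frac1\epsilon,\ \frac1{2\sqrt{y(1-y)}}\right\}.
\]
Then
\begin{equation}
\frac{d}{dt}\Tr\varphi_\epsilon(D)=\Tr\left[\varphi_\epsilon'(D)\dot D\right]=2\im\Tr\left[BT\varphi_\epsilon'(D)X^\dagger\right].\label{dphi}
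\end{equation}
By the polar decompositions of $T$ and $X$, the operator norm of $T\varphi_\epsilon'(D)X^\dagger$ does not exceed that of $\sqrt{1-D}\,\varphi_\epsilon'(D)\sqrt D$, which is at most $1/2$. The right-hand side of Eq.~(\ref{dphi}) is therefore at most $\|B\|_1$.

Multiplying $U$ from the left by a unitary matrix that commutes with $E$ does not change $D$. Such operations can thus be inserted at any time. Integrating Eq.~(\ref{dphi}) from $D(0)=0$ and letting $\epsilon\to0$, so that $\varphi_\epsilon(y)\to\arcsin\sqrt y$, we obtain
\begin{equation}
\Tr\arcsin\sqrt{D(\tau)}\le\int_0^\tau\|B(t)\|_1\,dt .
\end{equation}
For $E=E_y$ and $B=-V_y$ this is Eq.~(\ref{angles}).

\begin{thebibliography}{99}

\bibitem{purcell} E. M. Purcell, Phys. Rev. \textbf{69}, 681 (1946).

\bibitem{mastrangelo} M. Mastrangelo et al., ``Purcell enhanced electroluminescence of a unipolar light emitting quantum device at 10 micron,'' arXiv:2601.15193.

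\bibitem{tokman} M. Tokman, Z. Long, S. AlMutairi, Y. Wang, M. Belkin, and A. Belyanin, ``Enhancement of the spontaneous emission in subwavelength quasi-two-dimensional waveguides and resonators,'' Phys. Rev. A \textbf{97}, 043801 (2018). Equation numbers refer to arXiv:1801.00547.

\bibitem{ciuti} C. Ciuti and I. Carusotto, Phys. Rev. A \textbf{74}, 033811 (2006); arXiv:cond-mat/0606554.

\bibitem{khurgin} S. I. Bozhevolnyi and J. B. Khurgin, ``Fundamental limitations in spontaneous emission rate of single-photon sources,'' Optica \textbf{3}, 1418 (2016).

\bibitem{shim} H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, ``Fundamental limits to near-field optical response over any bandwidth,'' Phys. Rev. X \textbf{9}, 011043 (2019).

\bibitem{zhang} L. Zhang, F. Monticone, and O. D. Miller, ``All electromagnetic scattering bodies are matrix-valued oscillators,'' arXiv:2211.04457.

\bibitem{collin} S. Collin and M. Giteau, ``Upper bounds on broadband absorption,'' arXiv:2407.19559.

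\bibitem{corsaro} E. Corsaro, A. Al\`u, and C. Forestiere, ``Bode-Fano limits to broadband absorption by small particles,'' arXiv:2606.24658.

\bibitem{fano} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945); R. M. Fano, J. Franklin Inst. \textbf{249}, 57 and 139 (1950).

\bibitem{youla} D. C. Youla, IEEE Trans. Circuit Theory \textbf{11}, 30 (1964).

\bibitem{chaudhuri} S. Chaudhuri, K. D. Irwin, P. W. Graham, and J. Mardon, ``Optimal impedance matching and quantum limits of electromagnetic axion and hidden-photon dark matter searches,'' arXiv:1803.01627.

\bibitem{deshpande} N. Deshpande, M. R. Castellanos, S. R. Khosravirad, J. Du, H. Viswanathan, and R. W. Heath Jr., ``A generalization of the achievable rate of a MISO system using Bode-Fano wideband matching theory,'' arXiv:2310.09723.

\bibitem{taylor} E. Taylor and D. Segal, ``Quantum bounds on heat transport through nanojunctions,'' Phys. Rev. Lett. \textbf{114}, 220401 (2015).

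\bibitem{walschaers} M. Walschaers, A. Buchleitner, and M. Fannes, ``On optimal currents of indistinguishable particles,'' arXiv:1606.02768.

\bibitem{qiu} L. Qiu, Y. Zhang, and C.-K. Li, ``Unitarily invariant metrics on the Grassmann space,'' SIAM J. Matrix Anal. Appl. \textbf{27}, 507 (2005).

\bibitem{andolina} G. M. Andolina, D. Farina, A. Mari, V. Pellegrini, V. Giovannetti, and M. Polini, Phys. Rev. B \textbf{98}, 205423 (2018).

\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, New York, 1981), Chaps.~I and II.

\end{thebibliography}

\end{document}
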